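\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[top=1.2in,bottom=1.4in,left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\bG}{\partial\Gamma}
\newcommand{\gp}[3]{(#1\,|\,#2)_{#3}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\paragraph}[1]{\medskip \noindent \textbf{#1. }}

\title{A short proof of $C^0$ stability of boundary actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bowden and Mann that the fundamental group of a closed negatively curved manifold acts in a topologically stable way on its sphere at infinity. The argument consists of one estimate on Gromov products and a geometric series. It applies to every hyperbolic group, and bounds the distance from the semi-conjugacy to the identity linearly in the size of the perturbation.
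\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a local rigidity theorem for groups acting on boundaries at infinity.

\paragraph{Stability of boundary actions}
Let $M$ be a closed Riemannian $n$-manifold of negative curvature. The deck group $\pi_1M$ acts by homeomorphisms on the visual boundary $\partial_\infty\tilde M\cong S^{n-1}$, and one would like to know how much of this action survives a $C^0$-small perturbation. Given actions $\rho$ and $\rho_0$ of a group $\Gamma$ on a compact space, a \emph{semi-conjugacy} from $\rho$ to $\rho_0$ is a continuous surjective self-map $h$ of the space with
\[ h\circ\rho(\gamma)=\rho_0(\gamma)\circ h \qquad\text{for all }\gamma\in\Gamma. \]
All spaces of maps and of actions carry the compact-open topology. Bowden and Mann proved the following.

\begin{theorem}[Topological stability, {\cite[Theorem 1.1]{BM}}]\label{thm:manifold}
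Let $M$ be a closed negatively curved $n$-manifold, with boundary action $\rho_0:\pi_1M\to\Homeo(S^{n-1})$. Let $U$ be any neighborhood of the identity among continuous maps $S^{n-1}\to S^{n-1}$. Then $\rho_0$ has a neighborhood $V$ in $\Hom(\pi_1M,\Homeo(S^{n-1}))$ such that, for each $\rho\in V$, some $h\in U$ is a semi-conjugacy from $\rho$ to $\rho_0$.
\end{theorem}

Their examples \cite[\S4]{BM} show that $h$ cannot in general be taken to be a homeomorphism. Our proof makes no use of the manifold, and gives a more general statement. In it and below, $\gamma x$ denotes the standard action of a hyperbolic group on its Gromov boundary.

\begin{theorem}[Stability for hyperbolic groups]\label{thm:group}
Let $\Gamma$ be a hyperbolic group, $S$ a finite symmetric generating set, and $d$ an associated visual metric on $\bG$. There are $\epsilon_0,B>0$ with the following property. If $0<\epsilon\le\epsilon_0$ and $\rho:\Gamma\to\Homeo(\bG)$ is an action with
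\begin{equation}\label{eq:near}
d(\rho(s)x,\,sx)\le\epsilon\qquad\text{for all } s\in S,\ x\in\bG,
\end{equation}
then there is a semi-conjugacy $h$ from $\rho$ to the standard action such that $d(h(x),x)\le B\epsilon$ for all $x\in \bG$.
\end{theorem}

Apart from the linear form of the bound, this is the theorem of Mann, Manning and Weisman \cite{MMW}. The contribution of this note is the proof.

\paragraph{Earlier proofs}
Stability under $C^1$ and Lipschitz perturbations goes back to Sullivan \cite{Sul} and Kapovich--Kim--Lee \cite{KKL}. For $C^0$ perturbations, Bowden and Mann map the suspension of $\rho$ to the unit tangent bundle of $M$, intersect its leaves with weak unstable leaves, and study the endpoints of the resulting quasi-geodesics. Mann and Manning \cite{MM} extended their theorem to hyperbolic groups with sphere boundary. The general case \cite{MMW} was proved by coding boundary points with a finite automaton, a method recently developed further by Kim \cite{Kim} and Nguyen--Weisman \cite{NW}. It is noted in \cite{MMW} that Gromov had already sketched an approach using what he calls non-expanding quasi-geodesic fields \cite[8.5.Y]{Gro}.

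The work closest to ours is that of Doucha \cite{Dou}, who shows that boundary actions have the shadowing property. Stability then follows from expansivity, by an argument of Walters \cite{Wal} extended to group actions by Chung and Lee \cite{CL}. We use this reduction too, and Proposition \ref{prop:constant} is a quantitative form of Doucha's theorem. The idea of traveling a fixed distance toward the boundary point indicated by a pseudo-orbit is also in \cite{Dou}. There the segments traveled are concatenated into infinite rays, which are controlled by the local-to-global principle, the Morse lemma, and a divergence estimate for quasi-geodesics.

\paragraph{The idea of the proof}
Instead of following these rays, we take a single step and show that it improves the pseudo-orbit. A point $x\in\bG$ and a perturbation $\rho$ give each $p\in\Gamma$ a target $F(p)=p\,\rho(p)^{-1}x$ on the boundary. Seen from $p$, the targets of $p$ and of its neighbors almost agree. Let each $p$ walk a distance $T$ toward its target, and adopt the target of the element where it stops. Neighbors stop within a distance of each other that does not depend on $T$, so their new targets disagree at most a bounded factor more than the old ones did, when seen from the stopping point. Seen from the starting point, this disagreement is smaller by a factor exponential in $T$. For large $T$ the error has therefore shrunk by a definite factor. On repeating the operation, all targets converge to one point, and this point is $h(x)$.

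No foliation, coding or quasi-geodesic is constructed, and beyond textbook facts about the boundary we need only the inequality that defines hyperbolicity. We do not treat the results of \cite{BM} on slitherings and Anosov flows.

\paragraph{Outline}
\begin{itemize}[leftmargin=*]
\item Section \ref{sec:prelim} fixes notation and lists the standard facts that we use.
\item Section \ref{sec:proof} proves Theorem \ref{thm:group} and deduces Theorem \ref{thm:manifold}.
\item Section \ref{sec:questions} asks about extensions of the method.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard; a general reference is \cite[III.H]{BH}.

\subsection{Gromov products}
Let $\Gamma$ be a group with identity $e$ and finite symmetric generating set $S$. Write $|p-q|$ for the word length of $p^{-1}q$, and call $p$ and $q$ \emph{adjacent} if $|p-q|=1$. The Gromov product is
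\[ \gp uvp=\tfrac12\bigl(|p-u|+|p-v|-|u-v|\bigr)\ge 0. \]
We assume that $\Gamma$ is \emph{hyperbolic}: there is a $\delta$, which we take to be a positive integer, such that inequality (a) below holds for all $u,v,w,p\in\Gamma$.

A point of $\bG$ is a class of sequences $(u_i)$ in $\Gamma$ with $\gp{u_i}{u_j}p\to\infty$, two sequences being equivalent if $\gp{u_i}{v_j}p\to\infty$. Representing points of $\Gamma$ by constant sequences, we set
\[ \gp uvp=\inf\,\liminf_{i,j\to\infty}\gp{u_i}{v_j}p\in[0,\infty] \qquad\text{for } u,v\in\Gamma\cup\bG, \]
where the infimum is over all sequences representing $u$ and $v$. This is symmetric in $u$ and $v$, and $\gp{\gamma u}{\gamma v}{\gamma p}=\gp uvp$. Also $\gp\xi\xi p=\infty$ for $\xi\in\bG$.

\begin{lemma}\label{lem:products}
Let $p,q\in\Gamma$ and $u,v,w\in\Gamma\cup\bG$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gp uwp\ge\min\{\gp uvp,\gp vwp\}-\delta$.
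\item $\gp uvp\ge\gp uvq+\gp uqp+\gp vqp-|p-q|\ge \gp uvq-|p-q|$.
\item If $q$ lies on a geodesic ray from $p$ to $\xi\in\bG$, then $\gp q\xi p\ge|p-q|-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For points of $\Gamma$, (a) is our assumption, and expanding the products shows that the first inequality in (b) is an equality. Both statements survive taking lower limits and infima. The second inequality in (b) holds because products are nonnegative. For (c), let $(r_i)$ be the vertices of the ray and let $(u_j)$ represent $\xi$. For large $i$ and $j$ we have $\gp q{r_i}p=|p-q|\le\gp{r_i}{u_j}p$, so $\gp q{u_j}p\ge|p-q|-\delta$ by (a).
\end{proof}

\subsection{The boundary action}\label{sec:boundary}
The space $\bG$ is compact and $\Gamma$ acts on it by homeomorphisms. In the Cayley graph, any vertex is joined to any boundary point by a geodesic ray, and any two distinct boundary points are joined by a geodesic line \cite[III.H.3]{BH}. If $\bG$ has more than two points, then every orbit in it is dense \cite[\S4]{KB}.

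The topology of $\bG$ is induced by a \emph{visual metric} \cite[III.H.3.21]{BH}. This is a metric $d$ for which there are constants $A,\lambda>1$ such that the translates $d_p(\xi,\eta):=d(p^{-1}\xi,p^{-1}\eta)$ satisfy
\begin{equation}\label{eq:visual}
A^{-1}\lambda^{-\gp\xi\eta p}\le d_p(\xi,\eta)\le A\,\lambda^{-\gp\xi\eta p}.
\end{equation}
(The case $p=e$ implies the others. The usual conventions for the product at infinity differ by a bounded amount, which affects only $A$.) If $p$ is a vertex of a geodesic line joining $\xi$ to $\eta$, then $\gp\xi\eta p=0$. Hence the action is \emph{expansive}:
\begin{equation}\label{eq:expansive}
\text{if }\xi\neq\eta,\text{ then } d(\gamma\xi,\gamma\eta)\ge 1/A\text{ for some }\gamma\in\Gamma.
\end{equation}

\section{Proof of Theorems \ref{thm:manifold} and \ref{thm:group}}\label{sec:proof}

Throughout, (a), (b) and (c) refer to Lemma \ref{lem:products}. We fix the constants
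\[ T=20\delta^2,\qquad C=2\delta(T+1). \]

\subsection{Improving a field}

\begin{definition}
A \emph{field} is any map $F:\Gamma\to\bG$. It is \emph{$K$-coherent} if $\gp{F(p)}{F(q)}p\ge K$ whenever $p$ and $q$ are adjacent.
\end{definition}

A $K$-coherent field satisfies
\begin{equation}\label{eq:chain}
\gp{F(p)}{F(r)}p\ge K-2\delta\,|p-r|\qquad\text{for all }p,r\in\Gamma.
\end{equation}
This follows by induction on $|p-r|$, the case $p=r$ being trivial. Indeed, if $q$ is adjacent to $p$ and closer to $r$, then (a) and (b) bound the left side below by $\min\{K,\gp{F(q)}{F(r)}q-1\}-\delta$, and $1+\delta\le2\delta$.

The next lemma is the main step.

\begin{lemma}[Improvement]\label{lem:improve}
Let $F$ be $K$-coherent, with $K\ge T+C$. Then there is a $(K+1)$-coherent field $F'$ with $\gp{F(p)}{F'(p)}p\ge K-C$ for all $p$.
\end{lemma}

\begin{proof}
For each $p$, choose a geodesic ray from $p$ to $F(p)$, let $p'$ be its vertex at distance $T$ from $p$, and define
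\[ F'(p)=F(p'). \]
If $|p-r|\le T+1$, then \eqref{eq:chain} gives $\gp{F(p)}{F(r)}p\ge K-C\ge T$. The case $r=p'$ is the required inequality between $F$ and $F'$. Since $\gp{p'}{F(p)}p\ge T-\delta$ by (c), we also obtain from (a) that
\begin{equation}\label{eq:ahead}
\gp{p'}{F(r)}p\ge T-2\delta\qquad\text{whenever }|p-r|\le T+1.
\end{equation}

Now let $q$ be adjacent to $p$, so that \eqref{eq:ahead} applies to $r=q$, $r=p'$ and $r=q'$. We first show that $p'$ and $q'$ are close. By (b) and (c),
\[ \gp{q'}{F(q)}p\ge\gp{q'}{F(q)}q-1\ge T-2\delta. \]
Together with \eqref{eq:ahead} for $r=q$, this gives $\gp{p'}{q'}p\ge T-3\delta$ by (a). Therefore
\[ |p'-q'|=|p-p'|+|p-q'|-2\gp{p'}{q'}p\le 6\delta+1\le7\delta, \]
and \eqref{eq:chain} yields $\gp{F(p')}{F(q')}{p'}\ge K-14\delta^2$. Finally we move the base point from $p'$ back to $p$, using (b) and then \eqref{eq:ahead} for $r=p'$ and $r=q'$:
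\begin{align*}
\gp{F'(p)}{F'(q)}p&\ge\gp{F(p')}{F(q')}{p'}+\gp{F(p')}{p'}p+\gp{F(q')}{p'}p-T\\
&\ge (K-14\delta^2)+2(T-2\delta)-T\\
&= K+6\delta^2-4\delta\ \ge\ K+1.\qedhere
\end{align*}
\end{proof}

\subsection{Coherent fields are nearly constant}

\begin{proposition}\label{prop:constant}
Let $F$ be $K$-coherent, with $K\ge T+C$. Then there is a point $\xi\in\bG$ such that
\[ d_p(F(p),\xi)\le B_0\lambda^{-K}\quad\text{for all }p\in\Gamma,\qquad\text{where } B_0=\frac{A\lambda^{C}}{1-\lambda^{-1}}. \]
\end{proposition}

\begin{proof}
Applying Lemma \ref{lem:improve} repeatedly, we obtain $(K+n)$-coherent fields $F_n$ with $F_0=F$ and, by \eqref{eq:visual},
\[ d_p(F_n(p),F_{n+1}(p))\le A\lambda^{C-K-n}. \]
Summing the series shows that $F_n(p)$ converges to a point $\xi_p$ with $d_p(F(p),\xi_p)\le B_0\lambda^{-K}$. If $p$ and $q$ are adjacent, then $d_p(F_n(p),F_n(q))\le A\lambda^{-K-n}\to0$, so $\xi_p=\xi_q$. As the Cayley graph is connected, $\xi_p$ does not depend on $p$.
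\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Put $B=AB_0$, and choose $\epsilon_0>0$ with $A\epsilon_0\le\lambda^{-T-C}$ and $2B\epsilon_0<1/A$. Let $\rho$ satisfy \eqref{eq:near} with $0<\epsilon\le\epsilon_0$, and define $K\ge T+C$ by $\lambda^{-K}=A\epsilon$.

Given $x\in\bG$, consider the field $F(p)=p\,\rho(p)^{-1}x$. For $s\in S$ and $y=\rho(ps)^{-1}x$, we have
\[ d_p(F(p),F(ps))=d(\rho(s)y,\,sy)\le\epsilon, \]
so $F$ is $K$-coherent by \eqref{eq:visual}. Proposition \ref{prop:constant}, read with $\gamma=p^{-1}$, provides a point $\xi$ such that
\begin{equation}\label{eq:shadow}
d(\rho(\gamma)x,\,\gamma\xi)\le B\epsilon\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Since $2B\epsilon<1/A$, this point is unique by \eqref{eq:expansive}. Call it $h(x)$.

The graph of $h$ is the set of pairs $(x,\xi)$ satisfying \eqref{eq:shadow}. This set is closed in the compact space $\bG\times\bG$, so $h$ is continuous. It is invariant under $(x,\xi)\mapsto(\rho(g)x,g\xi)$ for each $g\in\Gamma$, so $h(\rho(g)x)=g\,h(x)$. Taking $\gamma=e$ gives $d(h(x),x)\le B\epsilon$.

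The image of $h$ is closed and $\Gamma$-invariant. If $\bG$ has more than two points, then orbits are dense, so $h$ is onto. Otherwise, distinct points of $\bG$ are at distance at least $1/A$ by \eqref{eq:expansive}, and $h$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
The group $\Gamma=\pi_1M$ acts properly and cocompactly by isometries on the Gromov hyperbolic space $\tilde M$. It is therefore hyperbolic, and an orbit map induces an equivariant homeomorphism $\bG\to\partial_\infty\tilde M$ \cite[I.8.19, III.H.1.9, III.H.3.9]{BH}. Use this to identify $S^{n-1}$ with $\bG$, and $\rho_0$ with the standard action. By compactness, there is a $t>0$ such that $U$ contains every continuous map moving each point a $d$-distance at most $t$. Let $V$ be the set of actions satisfying \eqref{eq:near} with $\epsilon=\min\{\epsilon_0,t/B\}$. Since $S$ is finite, $V$ is a neighborhood of $\rho_0$. For $\rho\in V$, the semi-conjugacy given by Theorem \ref{thm:group} lies in $U$.
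\end{proof}

\begin{remark}
The same argument proves Doucha's theorem \cite{Dou}. If $(x_\gamma)_{\gamma\in\Gamma}$ is a pseudo-orbit, meaning that $d(x_{s\gamma},sx_\gamma)\le\epsilon\le\epsilon_0$ for all $s\in S$ and $\gamma\in\Gamma$, then the field $F(p)=p\,x_{p^{-1}}$ is $K$-coherent for $\lambda^{-K}=A\epsilon$. Proposition \ref{prop:constant} gives a point $\xi$ with $d(x_\gamma,\gamma\xi)\le B\epsilon$ for all $\gamma$.
\end{remark}

\section{Further questions}\label{sec:questions}

Topological stability is also known for uniform lattices in semisimple Lie groups acting on flag manifolds \cite{CINS}, and for cocompact lattices in Euclidean buildings \cite{NW}. There is a relative version for relatively hyperbolic groups \cite{MMW2}. The bound $|p'-q'|\le7\delta$ in Lemma \ref{lem:improve} uses hyperbolicity, and the coherence of the field in the proof of Theorem \ref{thm:group} uses cocompactness, so our argument does not cover these results as it stands.

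\begin{question}
Is there an analogue of Lemma \ref{lem:improve} for fields of flags, with the step from $p$ to $p'$ taken in a regular direction of a Weyl cone? Is there one for relatively hyperbolic groups?
\end{question}

\end{document}
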